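\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\ee{{\mathbf e}}
\def\eps{\varepsilon}\def\tOm{\widetilde\Omega}\def\hX{\widehat X}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\title{Limit laws for the size of $(s,t)$-cores with distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Koml\'os, Sergel and Tusn\'ady showed that the size of a random $(s,s+1)$-core with distinct parts is asymptotically normal. We find the limit law for all coprime pairs of bounded ratio that satisfy a primitive relation $|at-bs|=r$ with $r\ge4$ even and $a,r\le s^{2/5-\eps}$. For fixed $r$ it is a non-normal functional of $r/2$ independent Brownian excursions. For $r\to\infty$ it is normal, with explicit centering and scaling. A law of large numbers holds for $a,r=o(\sqrt{s/\log s})$, and for $t=s+r$ this range is optimal up to the logarithm. We also classify the limit laws in all residue classes when $t$ tends to infinity before $s$. The main step is to show, by H\"older's inequality for traces, that the abacus of a random core consists essentially of $r/2$ independent long paths.
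\end{abstract}

\section{Introduction}

A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_m>0)$ has \emph{size} $|\lambda|=\sum\lambda_i$, and it has \emph{distinct parts} if all the inequalities are strict. The \emph{hook} of a cell in its Ferrers diagram consists of that cell and the later cells in its row and column. If no hook has exactly $s$ or exactly $t$ cells, then $\lambda$ is an \emph{$(s,t)$-core}. Throughout, $s<t$ are coprime. Jaclyn Anderson \cite{An} showed that there are $\frac1{s+t}\binom{s+t}s$ such cores.

Without further restrictions, the size of a random core is well understood. Paul Johnson \cite{Jo} proved Drew Armstrong's formula for its mean. Chaim Even-Zohar \cite{Ev} proved that the size divided by $st(s+t)/2$ converges to Watson's $U^2$ law whenever $s,t\to\infty$, confirming a prediction of Shalosh B. Ekhad and Doron Zeilberger \cite{EZ}.

Much less is known for cores with distinct parts, whose enumeration for general $(s,t)$ was posed by Armin Straub \cite{St}. Let $X_{s,t}$ be the size of a uniformly random one. J\'anos Koml\'os, Emily Sergel and G\'abor Tusn\'ady \cite{KST} proved Anthony Zaleski's conjecture \cite{Za1} that $X_{s,s+1}$ is asymptotically normal. Jiange Li, Yetong Sha and Huan Xiong \cite{LSX} did the same for $X_{s,ms+1}$ with $m\ge3$. On the other hand, the moments computed by Zaleski and Zeilberger \cite{ZZ} indicate that $X_{s,s+2}$ is far from normal. Recently Metin Can Aydemir \cite{Ay} counted the cores for $t=ms\pm2$ and $t=ms\pm3$, and pointed out that from offset $4$ on, the runs of the abacus interlace and his parametrization stops working. We know of no published limit law with $s\to\infty$ for an offset other than $\pm1$.

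We determine the law for all even offsets from $4$ up to a power of $s$, near every rational slope. Let $\ee_1,\ee_2,\dots$ be independent standard Brownian excursions on $[0,1]$, and put
\[
Y_k=\sum_{j=1}^k\int_0^1\ee_j^2-\frac1{2k}\Big(\sum_{j=1}^k\int_0^1\ee_j\Big)^2,
\qquad
\gamma^2=\frac1{15}+\frac{7\pi}{192}-\frac{\pi^2}{64}=0.0269\ldots
\]

\begin{theorem}\label{main}
Fix $K>1$. Consider a sequence of coprime pairs with $s<t\le Ks$ and $s\to\infty$. Suppose that for each pair there are coprime positive integers $a,b$ such that $r=|at-bs|$ is even, $r=2k\ge4$, and
\begin{equation}\label{hyp}
(a+r)(a+r\log s)=o(s).
\end{equation}
Write
\begin{equation}\label{hat}
\hX=\frac{2r^2}{st(s+t)}\,X_{s,t}.
\end{equation}
\begin{enumerate}
\item[(a)] If $k$ is constant, then $\hX\to Y_k$ in distribution and with all moments.
\item[(b)] If $k\to\infty$, then $\hX/k\to(8-\pi)/16$ in probability.
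\item[(c)] If $k\to\infty$ and $\sqrt r\,(a+r)(a+r\log s)=o(s)$, then
\[
\sup_{x\in\R}\Big|P\Big(\hX\le\frac{8-\pi}{16}\,k+x\gamma\sqrt k\Big)-\Phi(x)\Big|\to0,
\]
where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

For fixed $k$ the limit depends neither on the slope $b/a$ nor on the residue class of $s$. Call a sequence of random variables \emph{asymptotically normal} if some affine rescaling of it converges to the standard normal law. Taking $a=b=1$ gives the first two parts of the following statement.

\begin{corollary}\label{cor}
Let $s\to\infty$, and let $d=d(s)\ge4$ be even and coprime to $s$.
\begin{enumerate}
\item[(a)] If $d=o((s/\log s)^{2/5})$, then $X_{s,s+d}$ is asymptotically normal if and only if $d\to\infty$.
\item[(b)] If $d\to\infty$ and $d=o(\sqrt{s/\log s})$, then $d\,X_{s,s+d}/s^3\to(8-\pi)/32$ in probability.
\item[(c)] There are sequences, with $d/\sqrt s\to\infty$ as slowly as desired, along which $16X_{s,s+d}/s^3\to Y_2$ in distribution. Both normality and concentration fail for them.
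\end{enumerate}
\end{corollary}

Zaleski \cite{Za2} also proposed fixing $s$ and letting $t=ms-1$ grow; see \cite{XZ} for the moments in that regime. In this order of limits we can treat every residue class.

\begin{theorem}\label{large}
Let $s\ge2$ and let $u$ be coprime to $s$. If $s$ is even, put $r=s$. If $s$ is odd, let $r$ be the even number in $(0,s)$ with $r\equiv\pm u\pmod s$. As $t\to\infty$ with $t\equiv u\pmod s$, the variable $\hX$ of \eqref{hat} converges in distribution to a limit $Z_{s,u}$. As $s\to\infty$, the variable $Z_{s,u}$ converges to $Y_{r/2}$ if $r$ is constant, and is asymptotically normal if $r\to\infty$.
\end{theorem}

So for each $\eps>0$, the number of classes $u$ for which $Z_{s,u}$ is not within Kolmogorov distance $\eps$ of a normal law is bounded independently of $s$.

Theorem \ref{main} does not cover odd $r$, or $r=2$. Nor does it reach a typical pair with $t\le Ks$, whose shortest relation has $a+r$ of order $\sqrt s$. Condition \eqref{hyp} stops a factor $\sqrt{\log s}$ short of that scale. We do not know whether the exponent $2/5$ in Corollary \ref{cor}(a) can be raised to $1/2$.

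As in \cite{KST}, we first condition, and then mix the conditional laws. The difficulty here is to find out what the conditioning data typically look like. We draw the abacus on a cylinder with $r$ rows and show that, outside one short stretch, alternate rows are empty. This resembles the columnar order that Daniel Hadas and Ron Peled \cite{HP} proved for hard squares. Our method is different: we compare the cylinder with a four-cycle, in the spirit of the comparisons with complete bipartite graphs of Jeff Kahn \cite{Ka} and of David Galvin and Prasad Tetali \cite{GT}.

Quoted results are called Propositions and have their own numbering. Outside Section \ref{sec:large}, implied constants depend only on $K$ and, where relevant, on the order of a moment.

Section \ref{sec:tools} states the tools. Section \ref{sec:fixed} finds the limit laws when the long paths are in fixed positions, and Section \ref{sec:structure} shows that such positions are typical. Sections \ref{sec:main} and \ref{sec:large} prove the two theorems. The proofs of the lemmas are collected in Section \ref{sec:lemmas}.

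\section{H\"older's inequality for traces and other tools}\label{sec:tools}

For a real matrix $T$ let
\[
\|T\|_4^4=\tr (TT^{\mathsf T})^2=\sum_{A,A',B,B'}T(A,B)\,T(A',B)\,T(A,B')\,T(A',B').
\]
The first tool is H\"older's inequality for Schatten norms, combined with $\|T\|_r\le\|T\|_4$.

\begin{proposition}[\cite{Si}]\label{holder}
If $r\ge4$ and $T_0\cdots T_{r-1}$ is defined and square, then $|\tr T_0\cdots T_{r-1}|\le\prod_y\|T_y\|_4$.
\end{proposition}

The second is Holley's inequality. In this form it follows from the four functions theorem.

\begin{proposition}[\cite{Ho,AD}]\label{holley}
Let $\mathcal A,\mathcal B\subset\Z^n$ be finite and nonempty. Suppose that for all $A\in\mathcal A$ and $B\in\mathcal B$, the coordinatewise minimum of $A,B$ lies in $\mathcal A$ and the maximum lies in $\mathcal B$. Then uniform elements $A\in\mathcal A$ and $B\in\mathcal B$ can be coupled so that $A\le B$.
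\end{proposition}

The third is Sakhanenko's uniform version of the Koml\'os--Major--Tusn\'ady approximation.

\begin{proposition}[\cite{Sa}]\label{kmt}
There is an absolute constant $c>0$ with the following property. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ with mean $0$ and variance $\sigma^2$, and let $\lambda>0$ satisfy $\lambda E|\zeta_1|^3e^{\lambda|\zeta_1|}\le\sigma^2$. Then there is a coupling with a standard Brownian motion $\beta$ such that
\[
E\exp\big(c\lambda\max_{j\le n}|\zeta_1+\dots+\zeta_j-\sigma\beta(j)|\big)\le1+\lambda\sigma\sqrt n.
\]
\end{proposition}

The last combines the invariance principle for exchangeable variables with Vervaat's construction of the excursion $\ee$.

\begin{proposition}[{\cite[Theorem 24.2]{Bi}, \cite{Ve}}]\label{vervaat}
For each $n$ let $\zeta_1,\dots,\zeta_n$ be exchangeable with sum $0$. Suppose that $\sum\zeta_j^2\to1$ and $\max|\zeta_j|\to0$ in probability. Then the partial sum process, shifted cyclically to start at its minimum, converges in distribution to $\ee$ in the uniform norm.
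\end{proposition}

We also need a few moments. It is classical \cite{Ja} that $E\int\ee=\mu:=\sqrt{\pi/8}$ and $E(\int\ee)^2=5/12$. Moreover, $\ee$ is the norm of a three-dimensional Brownian bridge, whose coordinates have covariance $G(x,y)=\min(x,y)-xy$. Hence $E\int\ee^2=1/2$ and $\Var\int\ee^2=6\iint G^2=1/15$. If $\chi$ is the norm of a standard Gaussian vector in $\R^3$, then $\Cov(\chi,\chi^2)=E\chi=2\sqrt{2/\pi}$. Gaussian regression therefore gives
\[
\Cov\Big(\int\ee,\int\ee^2\Big)=E\chi\iint\frac{G(x,y)^2}{\sqrt{G(x,x)}}\,dy\,dx=\frac{E\chi}3\int_0^1(x(1-x))^{3/2}dx=\frac\mu{16}.
\]
It follows that
\begin{equation}\label{gamma}
\Var\Big(\int\ee^2-\mu\int\ee\Big)=\gamma^2,\qquad EY_k=\frac{8-\pi}{16}\,k+\frac{3\pi-10}{48}.
\end{equation}
By Cauchy--Schwarz, $Y_k\ge\frac12\sum_j\int\ee_j^2$. So $Y_k$ is positive and unbounded, and in particular it is neither constant nor normal.

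\section{Limit laws for paths in fixed positions}\label{sec:fixed}

Put $\theta=t/s$, $\sigma^2=\theta(1+\theta)$, $p=\theta/(1+\theta)$ and $e^{-\kappa}=(1-p)p^\theta$.

We use the standard abacus description of cores; compare \cite{Pa,Ay}. The elements of $\Z/s\Z$ are called \emph{sites}. For $0\le i<s$ let $c_i=\lfloor(i+t)/s\rfloor$. A \emph{configuration} is a function $h:\Z/s\Z\to\Z_{\ge0}$ with
\begin{equation}\label{config}
h_{i+t}\le h_i+c_i\quad\text{and}\quad h_ih_{i+1}=0\qquad\text{for all }i.
\end{equation}
Let $\tOm$ be the set of configurations, and let $\Omega$ be the subset with $h_0=0$. Since $\sum c_i=t$ and some value of $h$ is zero, all values are at most $t$.

The $s$-cores are the partitions whose first-column hook lengths form a set $\{i+js:0<i<s,\ 0\le j<h_i\}$. The first condition in \eqref{config} says that the partition is also a $t$-core, and the second that its parts are distinct. So $\Omega$ is our probability space. The size is the sum of these hook lengths minus $\binom{\sum h_i}2$, that is,
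\[
|\lambda|=\frac s2\sum h_i^2-\frac12\Big(\sum h_i\Big)^2+\sum\Big(i-\frac{s-1}2\Big)h_i .
\]
With $\ell=s/r$, this becomes
\begin{equation}\label{size}
\hX=Q_*-\frac{M_*^2}{2k}+O\Big(\frac{M_*}{\sigma\sqrt\ell}\Big),\qquad
M_*=\frac{\sum h_i}{\sigma\ell^{3/2}},\quad Q_*=\frac{\sum h_i^2}{\sigma^2\ell^2}.
\end{equation}

It is convenient to work in $\tOm$. We lose little by doing so, because
\begin{equation}\label{half}
|\tOm|\le2|\Omega|.
\end{equation}
Indeed, the first condition in \eqref{config} says that $\{i+js:0\le i<s,\ j\in\Z,\ j<h_i\}$ is closed under subtracting $t$. If $h_0>0$, translating this set by $-1$ gives the configuration $(h_1,\dots,h_{s-1},h_0-1)$, which lies in $\Omega$.

A \emph{string} of length $n$ is a sequence of sites $I=(i+t,i+2t,\dots,i+nt)$. A \emph{path} on $I$ is a sequence of non-negative integer heights on $I$ that obeys the first condition in \eqref{config}, with initial height $0$ at $i$. The first $j$ of the relevant numbers $c$ add up to $C_j=\lfloor i/s+j\theta\rfloor$. Writing the $j$th height as $C_j-y_j$ identifies the paths with the integer sequences
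\begin{equation}\label{y}
0\le y_1\le\dots\le y_n,\qquad y_j\le C_j .
\end{equation}
A \emph{run} of $h$ is a maximal string on which $h>0$. Given the zero set of a uniform configuration, the runs carry independent uniform positive paths.

\begin{lemma}\label{count}
The number $W(I)$ of paths on a string of length $n\ge1$, and the number of everywhere positive ones, both lie between two positive constant multiples of $n^{-3/2}e^{\kappa n}$.
\end{lemma}

\begin{lemma}\label{path}
Let $h$ be uniform among the paths on a string of length $n$ that are positive on a prescribed subset. Put $M=\sum h/(\sigma n^{3/2})$ and $Q=\sum h^2/(\sigma^2n^2)$. Uniformly in $\theta$, the string and the subset:
\begin{enumerate}
\item[(i)] every moment of $M$ and $Q$ is $O(1)$;
\item[(ii)] $(M,Q)\to(\int\ee,\int\ee^2)$ in distribution as $n\to\infty$;
\item[(iii)] $EM=\mu+O(n^{-2/5})$ and $EQ=\frac12+O(n^{-2/5})$.
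\end{enumerate}
\end{lemma}

Let $J$ be a large parameter. Call a subset of $\tOm$ a \emph{$J$-product} if its uniform element has the following form. On $k$ disjoint strings of lengths $\ell(1+O(1/J))$ it consists of independent paths as in Lemma \ref{path}. At all other sites it is deterministic, and these sites contribute at most $k/J$ to each of $M_*$ and $Q_*$.

\begin{theorem}\label{product}
Consider any sequence of $J$-products in $\Omega$ with $J\to\infty$ and $k=o(\ell)$. Under their uniform measures, conclusions (a) and (b) of Theorem \ref{main} hold, apart from the statement about moments. If $k\to\infty$, $J/\sqrt k\to\infty$ and $k=O(\ell^{2/3})$, then conclusion (c) holds too.
\end{theorem}

\begin{proof}
Let $(M_j,Q_j)$ be the statistics of the $j$th path. By Lemma \ref{path}(i),
\[
M_*=\sum M_j+O_P(k/J),\qquad Q_*=\sum Q_j+O_P(k/J).
\]
The error term in \eqref{size} is $O_P(k/\sqrt\ell)=o_P(\sqrt k)$. Now (a) follows from Lemma \ref{path}(ii). Part (b) follows from Chebyshev's inequality, since $\frac12-\frac12\mu^2=(8-\pi)/16$.

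Under the additional hypotheses, both $k/J$ and $k\ell^{-2/5}$ are $o(\sqrt k)$. By Lemma \ref{path}(iii), $M_*=k\mu+O_P(\sqrt k)$. Expanding the square in \eqref{size} gives
\[
\hX=\frac{8-\pi}{16}\,k+\sum_{j=1}^k\big(Q_j-\mu M_j-E(Q_j-\mu M_j)\big)+o_P(\sqrt k).
\]
The summands are independent and have bounded third moments. Their variances tend uniformly to $\gamma^2$, by Lemma \ref{path} and \eqref{gamma}. Lyapunov's theorem gives (c).
\end{proof}

\section{The distribution of the zero set}\label{sec:structure}

In this section the hypotheses of Theorem \ref{main} are in force, and probabilities refer to the uniform measure on $\tOm$. Our goal is the following.

\begin{theorem}\label{structure}
Let $J\to\infty$ be an integer with $J(a+r)(a+r\log s)=o(s)$. After removing a fraction $o(1)$ of its elements, $\Omega$ is a disjoint union of $J$-products.
\end{theorem}

Write $at-bs=\eps r$ with $\eps=\pm1$. Label $(x,y)\in\Z^2$ by the site $xt+y$. The labeling descends to the cylinder
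\[
\Gamma=\Z^2/\Z(a,-\eps r),
\]
which has $r$ rows, indexed by $y$ modulo $r$. The first condition in \eqref{config} concerns horizontal edges of $\Gamma$, and the second concerns vertical edges. The function
\[
U(x,y)=rx+\eps ay
\]
is well defined on $\Gamma$. It changes by $r$ along a horizontal edge and by $a$ along a vertical edge.

Choose integers $a',b'$ with $ab'-a'b=\eps$, and let $\tau=(a',b's-a't)$. The vectors $(a,bs-at)$ and $\tau$ generate the lattice of points with label $0$. So the sites are the orbits of $\tau$ on $\Gamma$. A direct computation gives $U(\tau)=s$, so every slab $\alpha\le U<\alpha+s$ represents each site exactly once. The second coordinate of $\tau$ is odd, since otherwise $s$ and $t$ would both be even.

Regard $h$ as a function on $\Gamma$. The \emph{sign} of a point $(x,y)$ is $(-1)^y$ if $h>0$ there, and $-(-1)^y$ if $h=0$. Thus the sign is constant on a region when alternate rows are positive and zero there. Translation by $\tau$ reverses signs. An edge whose ends have different signs is a \emph{defect}. Let $\Delta$ be the number of defects modulo $\tau$. It equals twice the number of runs plus the number of $i$ with $h_i=h_{i+1}=0$.

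\begin{lemma}\label{defects}
$E\Delta=O(a+r\log s)$.
\end{lemma}

The \emph{collar} of $\alpha\in\R$ is the set $|U-\alpha|\le a+r$. It is connected and meets every row. Call $\alpha$ \emph{clean} if the sign is constant on its collar. For a real number $\alpha_0$, to be chosen later, let $\alpha_j=\alpha_0+js/J$. Let $E_j$ be the event that $\alpha_j$ and $\alpha_{j+1}$ are clean and have opposite signs. Note that $E_{j+J}=E_j$.

Suppose that $E_j$ holds. Then the collars of $\alpha_{j+1}$ and $\alpha_j+s$ have the same sign. So $k$ alternate rows, which we call \emph{active}, are positive on both collars. The other rows are zero on both. The region between these collars,
\[
\alpha_{j+1}+a+r<U<\alpha_j+s-a-r,
\]
is the \emph{bulk}. Let $R_j\subset E_j$ be the event that the inactive rows are zero throughout the bulk.

For an active row $y$, let $I_y$ consist of its points in the bulk, extended in both directions for as long as $h$ stays positive. Row $y$ is zero on the collars of $\alpha_j$ and $\alpha_{j+1}+s$. Hence $I_y$ lies in $\alpha_j<U<\alpha_{j+1}+s$ and has length $\ell(1+O(1/J))$. The left extensions and the $\tau^{-1}$-translates of the right extensions lie in rows of opposite parity. So the $I_y$ represent disjoint strings of distinct sites. Let $D_y\ge1$ and $D_y'\ge1$ be the numbers of points of $I_y$ with $U<\alpha_{j+1}$ and with $U\ge\alpha_j+s$, respectively, and put
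\[
\delta_j=\sum_{y\text{ active}}\big(D_y^{-3/2}+(D'_y)^{-3/2}\big).
\]

We split $E_j$ into \emph{classes}. Two configurations are in the same class if they have the same zeros among the sites outside the bulk, and the same values at the sites outside both the bulk and the $I_y$. The strings $I_y$ and the number $\delta_j$ are constant on a class. If $\mathcal C$ is a class and $h$ is uniform on $\mathcal C\cap R_j$, then the $I_y$ carry independent paths, each uniform among those that are positive outside the bulk.

\begin{lemma}\label{rigid}
For every class $\mathcal C$ of $E_j$ we have $P(R_j\mid\mathcal C)\ge1-O(\delta_j)$. Given $\mathcal C\cap R_j$, the probability that $h$ is zero at a specified bulk point of an active row is $O(\delta_j)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{structure}]
Fix $h$ for the moment, and let $\alpha_0$ be uniform on $[0,s)$. A collar that is not clean contains a defect. So the probability that some $\alpha_j$ is not clean is $O(J(a+r)\Delta/s)$.

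On $E_j$, the point of an active row $y$ with $\alpha_{j+1}-r\le U<\alpha_{j+1}$ is the $D_y$th point of its run. A given site has a representative in this range of $U$ with probability $r/s$. The same reasoning applies to $D_y'$, counting from the other end of the run. Since $\sum D^{-3/2}$ converges and there are at most $\Delta$ runs, the average of $\sum_{j=0}^{J-1}1_{E_j}\delta_j$ over $\alpha_0$ is $O(Jr\Delta/s)$.

By Lemma \ref{defects} and the hypothesis on $J$, we can therefore fix $\alpha_0$ so that
\begin{equation}\label{good}
P(\text{some $\alpha_j$ is not clean})+E\sum_{j=0}^{J-1}1_{E_j}\delta_j=o(1).
\end{equation}
If all the $\alpha_j$ are clean, then some $E_j$ occurs, because $\alpha_J=\alpha_0+s$ and $\alpha_0$ have opposite signs. By Lemma \ref{rigid} and \eqref{good}, one of $R_0,\dots,R_{J-1}$ occurs with probability $1-o(1)$. These events are disjoint. Indeed, on $R_j$ all clean numbers in $[\alpha_{j+1},\alpha_j+s]$ have the same sign, which rules out every other $E_{j'}$.

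On $R_j$, the runs outside the $I_y$ lie in the slab $\alpha_j\le U<\alpha_{j+1}$. Each has length $O(\ell/J)$, and their total length is $O(k\ell/J)$. The event $R_j$ and the strings $I_y$ are determined by the zero set. So Lemma \ref{path}(i) shows that, given the zero set, these runs contribute $O(kJ^{-3/2})$ in expectation to $M_*$ and $Q_*$. By Markov's inequality, the sets $\mathcal C\cap R_j$ that are not $J$-products have total probability $O(J^{-1/2})$.

It remains to impose $h_0=0$. If the site $0$ is not a bulk point of an active row, then $\mathcal C\cap R_j$ is either contained in $\Omega$ or disjoint from it. If it is such a point, then only a fraction $O(\delta_j)$ of $\mathcal C\cap R_j$ lies in $\Omega$, by Lemma \ref{rigid}. By \eqref{good}, these parts have total probability $o(1)$, and we remove them. Altogether we have removed $o(|\tOm|)$ elements of $\Omega$, and this is $o(|\Omega|)$ by \eqref{half}.
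\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

By \eqref{hyp} we can choose $J\to\infty$ as in Theorem \ref{structure}, and we have $k=o(\ell)$. In case (c) we can also arrange that $J/\sqrt k\to\infty$. In that case $r^{5/2}=o(s)$, so $k=O(\ell^{2/3})$.

Up to $o(1)$ in total variation, the uniform measure on $\Omega$ is a mixture of the uniform measures on $J$-products. Theorem \ref{product} applies to every sequence of components, so its conclusions hold uniformly over the components. Hence they hold for the mixture.

For the moments in (a), note that $|\lambda|\le s\sum h_i^2$. Condition on the zero set, and apply Lemma \ref{path}(i) and Minkowski's inequality to the runs. Their lengths add up to less than $s$, so $EX_{s,t}^q=O(s^{3q})$ for every $q$. For fixed $r$, all moments of $\hX$ are therefore bounded, and so they converge. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
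Take $a=b=1$ and $r=d$. If $d$ does not tend to infinity, it is constant along a subsequence, on which $\hX\to Y_{d/2}$. This limit is neither constant nor normal. By convergence of types, no affine rescaling has a normal limit. The rest of (a), and (b), follow directly from Theorem \ref{main}.

For (c), take odd numbers $a,f\to\infty$ with $f/a\to\infty$, and put $s=af-2$ and $d=2f$. Then $\gcd(s,d)=\gcd(a,a+2)=1$ and
\[
a(s+d)-(a+2)s=4.
\]
Condition \eqref{hyp} holds because $a^2=o(s)$. So Theorem \ref{main}(a) applies with $k=2$. Finally, $d/s\to0$ and $d/\sqrt s\sim2\sqrt{f/a}$.
\end{proof}

\section{Proof of Theorem \ref{large}}\label{sec:large}

Fix $s$, and put $k=r/2$ and $\ell=s/r$. Formula \eqref{size} holds with an absolute implied constant. As $t\to\infty$ we have $c_i=\theta+O(1)$ and $\sigma\sim\theta$. So the number of positive paths on a string of length $n$ is asymptotic to $\theta^n\operatorname{vol}P_n$, where
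\[
P_n=\{g\in\R_{\ge0}^n:\ g_1\le1,\ g_{j+1}\le g_j+1\}.
\]
A uniform positive path divided by $\theta$ converges to a uniform point of $P_n$. In particular, with probability tending to $1$ the support of $h$ has the largest possible size, $\lfloor s/2\rfloor$.

If $s$ is even, this support consists of the odd residues. As $t$ is odd, there are $k$ runs of length $1$. If $s$ is odd, the support is a translate of $\{2,4,\dots,s-1\}$. Dividing by $2$, its runs correspond to the residue classes modulo $k$ in $\{1,\dots,(s-1)/2\}$. In both cases there are $k$ runs, of lengths $\ell+O(1)$, and the list of lengths does not depend on the support. By \eqref{size},
\[
Z_{s,u}=\sum_{j=1}^kQ_j-\frac1{2k}\Big(\sum_{j=1}^kM_j\Big)^2.
\]
Here $(M_j,Q_j)=(\ell^{-3/2}\sum g,\ \ell^{-2}\sum g^2)$, for independent uniform points $g$ of the corresponding polytopes.

Let $\xi_1,\dots,\xi_{n+1}$ be independent exponential variables, rescaled to have sum $n+1$. A uniform point of $P_n$ is obtained by shifting the walk with steps $1-\xi_j$ cyclically to start at its minimum. The rescaled vector is independent of the original sum, so Doob's inequality shows that all moments of $M_j$ and $Q_j$ are bounded. By Proposition \ref{vervaat}, $(M_j,Q_j)\to(\int\ee,\int\ee^2)$ if $\ell\to\infty$. This proves the assertion for constant $r$.

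Now let $k\to\infty$ and $\rho=k^{-1}\sum EM_j$. Then $\rho$ is bounded, and
\[
Z_{s,u}=\text{const}+\sum_j(Q_j-\rho M_j)+O_P(1).
\]
By Lyapunov's theorem, it suffices to bound the variances of the summands from below. We may pass to a subsequence on which $\ell$ is bounded or tends to infinity. If $\ell\to\infty$, the variances tend to $\gamma^2$. If $\ell$ is bounded, each summand is a non-constant polynomial on one of finitely many polytopes with nonempty interior. Its variance is then positive and continuous in $(\ell,\rho)$, which ranges over a compact set. \qed

\section{Proofs of the Lemmas}\label{sec:lemmas}

A \emph{composition} of $m$ into $\nu$ parts is a sequence of $\nu$ non-negative integers with sum $m$. We denote its partial sums by $V_j$. The geometric law with mean $\theta$ gives mass $(1-p)p^j$ to $j\ge0$, and has variance $\sigma^2$.

\begin{proof}[Proof of Lemma \ref{count}]
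We use the cycle lemma \cite{DM}. Among the $\nu$ rotations of a composition, at least one has $V_j\le jm/\nu$ for all $j$. At most one has $V_j<jm/\nu$ for all $0<j<\nu$. So there are at least $\frac1\nu\binom{m+\nu-1}{\nu-1}$ compositions of the first kind, and at most that many of the second. If $m=\nu\theta+O(1)$, this number has order $\nu^{-3/2}e^{\kappa\nu}$ by Stirling's formula.

Take $\nu=n+2$ and $m=\lceil\nu\theta\rceil$. Since $C_j<(j+1)\theta$, a sequence \eqref{y} gives a composition of the second kind, with partial sums $0,y_1,\dots,y_n,m$. This proves the upper bound.

Take $\nu=n$ and $m=\lfloor n\theta\rfloor$. Since $\lfloor(j-1)\theta\rfloor\le C_j-1$, a composition of the first kind gives a positive path, with $y=(0,V_1,\dots,V_{n-1})$. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{path}]
We may assume that $n$ is large. Let $\nu=n+1$. By inclusion--exclusion there is an $m$ coprime to $\nu$ with $|m-\nu\theta|\le\nu^{o(1)}$. For a uniform composition of $m$ into $\nu$ parts, let $S_j=jm/\nu-V_j$. The values $S_0,\dots,S_{\nu-1}$ are distinct. Let $H$ be the cyclic shift of $S$ that starts at its minimum, normalized by $H_0=0$. Then $(jm/\nu-H_j)_{j=1}^n$ is uniform among the nondecreasing non-negative integer sequences bounded by $jm/\nu$. We first prove the lemma for $H$.

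Let $F$ be $-\min S$ or $\max|S|$, and let $q\ge1$. We claim that $EF^q$ is nondecreasing in $m$. Add $1$ to one part, chosen with probability proportional to its value plus $1$. This produces a uniform composition of $m+1$, whose walk $S'$ satisfies $E(S'\mid S)=(1+\frac1{m+\nu})S$. The claim follows from Jensen's inequality, as $F$ is non-negative, convex and positively homogeneous.

Independent geometric variables form a uniform composition, given their sum. If their mean is $\theta+\nu^{-1/2}\log\nu$, the sum of $\nu$ of them exceeds $m$, except with probability smaller than any power of $\nu$. If the mean is $\theta-\nu^{-1/2}\log\nu$, the sum is less than $m$ in the same sense. So, up to negligible errors, $EF^q$ lies between the corresponding expectations for these two i.i.d.\ sequences. Proposition \ref{kmt} applies to both, with $\lambda$ bounded below. Hence
\[
EF^q=(\sigma\sqrt\nu)^q\big(EF_0^q+O(\nu^{-1/2}\log\nu)\big),
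\]
where $F_0$ is the same functional of a standard Brownian bridge.

Since $\max H\le2\max|S|$, this gives (i). By cyclic symmetry, $E\sum_jH_j^q=\nu E(-\min S)^q$. For $F=-\min S$ we have $P(F_0>x)=e^{-2x^2}$, so $EF_0=\mu$ and $EF_0^2=\frac12$. This gives (iii).

For (ii), apply Proposition \ref{vervaat} to the steps of $S/(\sigma\sqrt\nu)$. For i.i.d.\ geometric parts with mean $m/\nu$, its two limit conditions hold to within any fixed tolerance with probability $1-O(1/\nu)$. They survive conditioning on the sum being $m$, an event whose probability has order $\nu^{-1/2}$.

We now pass from $H$ to $h$. The sequence $y$ of $h$ is uniform among the nondecreasing non-negative sequences below a barrier, whose $j$th entry is $C_j$ or $C_j-1$. Choose an integer $g=\nu^{o(1)}$ such that both numbers are within $g$ of $jm/\nu$ for all $j$. Apply Proposition \ref{holley} to this set of sequences and the one belonging to $H$, shifting either of the two upward by $g$. We obtain one coupling with $h\ge H-2g$ and another with $h\le H+2g$.

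The second coupling gives (i). By the first, for $q=1,2$,
\[
E\sum(H_j+2g)^q-E\sum h_j^q\le E\sum\big((H_j+2g)^q-(H_j-2g)_+^q\big)=O(g\,n^{(q+1)/2}).
\]
In the second coupling, the difference inside the expectations on the left is non-negative. So $(M,Q)$ is within $O(gn^{-1/2})$ in $L^1$ of the same pair for $H$. This gives (ii) and (iii).
\end{proof}

The remaining two proofs use a random walk along a row. From height $g$ at site $i$, it moves to height $g+c_i-\xi$ at site $i+t$, where $\xi$ is geometric with mean $\theta$. It \emph{dies} when its height becomes negative. Put $z_i=(1-p)p^{c_{i-t}}$. A step from height $g$ to height $0$ at site $i$ has probability $z_ip^g$. For a string $I$ of length $n$, start the walk at height $0$ just before $I$, and let $g_n$ be its last height on $I$. Define
\begin{equation}\label{v}
v(I)=E\big[p^{g_n};\text{ the walk survives on }I\big]=W(I)\prod_{i\in I}z_i .
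\end{equation}
The product equals $e^{-\kappa n+O(1)}$, so $v(I)=O(n^{-3/2})$ by Lemma \ref{count}. We will also use that $z_i=z_{i+1}$ for all but two sites $i$.

The following inequality is the reason why alternate rows empty out. What matters is that the constant is less than $1$.

\begin{lemma}\label{pair}
If $I^{(n)}$ is the string of length $n$ beginning at a given site, then $\sum_{n\ge1}v(I^{(n)})^2\le0.7$.
\end{lemma}

\begin{proof}
Run two independent walks. Suppose that both are alive, at heights $g$ and $g'$ at site $i$. Put $w=g+c_i+1$ and $w'=g'+c_i+1$. The first walk dies in the next step with probability $p^w$, and
\[
E\big[p^{\text{next height}};\text{ it survives}\big]=w(1-p)p^{w-1}=\frac w\theta\,p^w .
\]
Let $\bar w=(w+w')/2$ and $e^{-\zeta}=p^{\bar w}$. The product of this expectation and its counterpart for the second walk is at most $(\bar w/\theta)^2e^{-2\zeta}$. The probability that at least one walk dies is
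\[
p^w+p^{w'}-p^{w+w'}\ge2e^{-\zeta}-e^{-2\zeta}.
\]
Since $\theta\log(1+1/\theta)\ge\log2$, we have $\bar w/\theta\le\zeta/\log2$. By the inequality of arithmetic and geometric means,
\[
2e^\zeta-1\ge\zeta^2+\Big(2\zeta+\frac{\zeta^3}3\Big)+\Big(1+\frac{\zeta^4}{12}\Big)\ge3\zeta^2 .
\]
So the ratio of the product to the probability is at most $1/(3\log^22)<0.7$. Consequently $v(I^{(n)})^2$ is at most $0.7$ times the probability that the first death occurs at step $n$. Now sum over $n$.
\end{proof}

The next estimate is an inhomogeneous version of a familiar fact about renewal sequences with heavy tails; compare \cite{CNW}.

\begin{lemma}\label{renewal}
Let $G_1,G_2,\dots$ be non-negative matrices indexed by $\Z$ and supported on $x<x'$. Suppose that their row sums are at most $0.7$, and that $G_m(x,x+L)\le CL^{-3}$. Then $\sum_{m\ge1}(G_1\cdots G_m)(x,x+L)\le C'L^{-3}$, where $C'$ depends only on $C$.
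\end{lemma}

\begin{proof}
Let $f_m$ be the supremum of $L^3(G_1\cdots G_m)(x,x+L)$ over $x$, $L$ and all such matrices. Then $f_1\le C$. The entries of an $m$-fold product are at most $0.7^m$. So for any integer $R\ge1$, its column sums are at most $R\,0.7^m+f_mR^{-2}$. Split an $(m+1)$-fold product according to whether the first jump is at most $L/20$. This gives
\[
f_{m+1}\le0.7\,(20/19)^3f_m+20^3C\,(R\,0.7^m+f_mR^{-2}).
\]
For a large fixed $R$, the coefficient of $f_m$ is less than $0.9$. Hence $\sum f_m$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{defects}]
Put arbitrary paths on the even rows of the region $0\le U<s-a-r$, and zeros on the rest of the slab $0\le U<s$. No edge joins two different $\tau$-translates of this region, so the result is a configuration. By Lemma \ref{count},
\[
|\tOm|\ge\exp\big(\kappa s/2-O(a+r\log s)\big).
\]
By Jensen's inequality, it is now enough to find a constant $\eta>0$ with
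\begin{equation}\label{upper}
\sum_{h\in\tOm}e^{\eta\Delta}\le\exp\big(\kappa s/2+O(a+r\log s)\big).
\end{equation}

\emph{Choice of $\eta$.} From height $g$, the walk dies in the next step with probability $p^{g+c_i+1}\ge p^{g+\theta+2}\ge p^g/11$. So the total number $N$ of its visits to $0$ has a geometric tail, uniformly in the starting site and height. Define $v_\eta(I)$ by inserting the factor $e^{6\eta N(I)}$ into the expectation in \eqref{v}, where $N(I)$ counts the zeros on $I$. The same bound on the probability of death gives
\[
\sum_n\big(v_\eta(I^{(n)})-v(I^{(n)})\big)\le11\,E(e^{6\eta N}-1)=O(\eta).
\]
By Lemma \ref{pair} and the triangle inequality, we can fix $\eta>0$ so small that, for every start,
\begin{equation}\label{tilt}
e^{6\eta}\sum_nv_\eta(I^{(n)})^2\le0.9\qquad\text{and}\qquad Ee^{6\eta N}\le2 .
\end{equation}

\emph{Reduction to a trace.} The slab $0\le U<s$ meets each row in a segment. Fix the value of $h$ at the last point of every segment, in one of at most $(t+1)^r$ ways. Modulo $\tau$, these points are also the predecessors of the segments. Let $\cR_y$ be the set of height sequences on the $y$th segment that agree with the fixed values and obey the first condition in \eqref{config}. For $A\in\cR_y$, let $\omega(A)$ be the probability that the walk, started from the fixed height at the predecessor, follows $A$. For any configuration, the product of $\omega$ over its $r$ segments is $(1-p)^sp^t=e^{-\kappa s}$.

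Let $O_y$ be the interval of those $x$ for which $(x,y)$ and $(x,y+1)$ both lie in the slab. It has $\ell-O(a/r+1)$ elements. For $A\in\cR_y$ and $B\in\cR_{y+1}$, let $d(A,B)$ count the defects among the vertical edges between the two rows over $O_y$ and the horizontal edges of row $y$ within $O_y$. The sum of these counts over $y$ is at least $\Delta-O(a+r)$. Put
\[
T_y(A,B)=\sqrt{\omega(A)\omega(B)}\;e^{\eta d(A,B)}
\]
if $A$ and $B$ are nowhere both positive on $O_y$, and $T_y(A,B)=0$ otherwise. The configurations with the fixed values contribute at most $e^{\kappa s+O(a+r)}\tr T_0\cdots T_{r-1}$ to \eqref{upper}. By Proposition \ref{holder}, it suffices to prove that
\begin{equation}\label{four}
\|T_y\|_4^4=O\big(s\,e^{-2\kappa|O_y|}\big).
\end{equation}

\emph{The four-cycle.} The left side of \eqref{four} is an expectation over four independent walks, $A,A'$ in row $y$ and $B,B'$ in row $y+1$. We drop their prescribed last values and condition on their heights at the first point of $O_y$.

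Call $x\in O_y$ a $B$-point if $B$ or $B'$ is positive there, and an $A$-point otherwise. This divides $O_y$ into alternating blocks. On an $A$-block, $B$ and $B'$ vanish, and we call $A$ and $A'$ \emph{live}. On a $B$-block the roles are reversed. The live walks of a block are zero on the adjacent blocks.

Each zero of a live walk accounts for at most two vertical and four horizontal defects in the four values of $d$. Each boundary between blocks accounts for at most four. So the four values add up to at most six times the number of blocks plus six times the number of zeros of live walks.

Now collect the probabilities of the steps. At each point after the first, the two vanishing walks contribute $z_i^2$, where $i$ is the site in their row. The two rows have the same $z$ at all but two points, so these factors multiply to $O(e^{-2\kappa|O_y|})$. What remains for each live walk is the probability of its steps on the block, times a factor $p^g$ from its return to $0$ from its last height $g$. So a block $I$ other than the first and last contributes at most $e^{6\eta}v_\eta(I)^2$. The first and last blocks contribute $O(1)$ each, by \eqref{tilt}.

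There are at most $2s$ choices for the type and length of the first block. By \eqref{tilt}, summing over the lengths of $m$ intermediate blocks, from left to right, gives at most $0.9^m$. The last block is then determined. Summing over $m$ proves \eqref{four}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
For active $y$, let $\cR_y$ be the set of paths on $I_y$ that are positive outside the bulk. For inactive $y$, let $\cR_y$ be the set of paths on the bulk part of row $y$. Every neighbor of a bulk point lies in the bulk or in one of the two bounding collars. So an element of $\mathcal C$ is exactly a choice of one path from each $\cR_y$, such that the paths in adjacent rows are never both positive at the same $x$. Let $T_y$ be the $0$--$1$ matrix of this relation for rows $y$ and $y+1$. Then
\[
|\mathcal C|=\tr T_0\cdots T_{r-1},\qquad|\mathcal C\cap R_j|=\prod_{y\text{ active}}|\cR_y| .
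\]

Let $T$ be the matrix between an active row $y$ and a neighboring row $y'$, and let $n=|I_y|$. Then $\|T\|_4^4$ counts the compatible quadruples $A,A'\in\cR_y$ and $B,B'\in\cR_{y'}$. There are exactly $|\cR_y|^2$ with $B=B'=0$.

For any other quadruple, divide $I_y$ into alternating $A$-blocks and $B$-blocks as in the previous proof. Since $A$ is positive outside the bulk, the first and last blocks are $A$-blocks, of lengths $L_1\ge D_y$ and $L_3\ge D_y'$. The blocks between them have total length $L_2\ge1$. The number of quadruples with given blocks is at most $\prod W(I)^2$, where each block $I$ is taken in its live row. The two rows have the same $z$ at all but two points, so by \eqref{v} this number is $O(e^{2\kappa n}\prod v(I)^2)$.

By Lemmas \ref{pair} and \ref{renewal}, the sum of $\prod v(I)^2$ over all ways of dividing the middle part is $O(L_2^{-3})$. One of $L_1,L_2,L_3$ is at least $n/3$. Hence the number of these other quadruples is
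\[
O\Big(e^{2\kappa n}\sum_{\substack{L_1+L_2+L_3=n\\ L_1\ge D_y,\ L_3\ge D_y'}}(L_1L_2L_3)^{-3}\Big)
=O\Big(e^{2\kappa n}n^{-3}\big(D_y^{-2}+(D_y')^{-2}\big)\Big).
\]
By Lemma \ref{count}, $e^{2\kappa n}n^{-3}=O(|\cR_y|^2)$. Therefore
\[
\|T\|_4^4\le|\cR_y|^2\Big(1+O\big(D_y^{-2}+(D_y')^{-2}\big)\Big).
\]
Each active row belongs to two of the $r$ matrices. Proposition \ref{holder} gives $|\mathcal C|\le e^{O(\delta_j)}|\mathcal C\cap R_j|$, which is the first assertion.

A zero at a bulk point of an active row splits $I_y$ into strings of lengths $L\ge D_y$ and $L'\ge D_y'$. By Lemma \ref{count}, the fraction of $\cR_y$ with such a zero is $O((n/(LL'))^{3/2})=O(\min(L,L')^{-3/2})=O(\delta_j)$.
\end{proof}

\end{document}
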